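\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\De}{\mathcal{D}}
\newcommand{\Ce}{\mathcal{C}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\de}[1]{\,\mathrm{d}#1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}
\title{A short proof that Quantum Hall edge states are extended}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
An electron in a uniform magnetic field and a weak, bounded disorder potential
is confined to a half-plane, by an edge potential or by a Dirichlet boundary
condition. Fr\"ohlich, Graf and Walcher proved a Mourre estimate for this
system at energies between Landau levels, and deduced that the spectrum is
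purely absolutely continuous there. Both statements are derived here by a few
integrations by parts, without band functions and without Mourre's theorem.
For the Dirichlet problem, the argument gives an explicit bound on the
admissible disorder.
\end{abstract}

\section{Introduction and summary of results}
\label{sec:intro}

This paper is concerned with the states of a two-dimensional electron gas in a
magnetic field whose energies lie between the Landau levels. Such states owe
their existence to the boundary of the sample. Halperin's explanation of the
integer quantum Hall effect \cite{halperin} requires that they stay extended
along the boundary, and continue to carry a current, when weak disorder is
added.

In units with $\hbar=e=1$ and $m=1/2$, the bulk is described by
\begin{equation}
H_0=p_y^2+P^2,\qquad P=p_x+By,\qquad B>0,
\end{equation}
on $L_2(\R^2)$. Its spectrum is $\sigma(H_0)=\{(2n+1)B:n\in\N_0\}$. We put a
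wall at $y=0$, either by adding an edge potential $V_0(y)$ or by imposing a
Dirichlet boundary condition, and call the resulting operator $H_e$. The
Hamiltonian of the disordered sample is
\begin{equation}
H=H_e+V_d .
\end{equation}

Fr\"ohlich, Graf and Walcher \cite{FGW} showed, for both kinds of wall, that if
$E\notin\sigma(H_0)$ and the disorder is weak, the commutator of $H$ with the
guiding center $\Pi=p_y+Bx$ has a definite sign at energies near $E$. They
concluded that $H$ has no singular spectrum near $E$. We give a new proof of
these results in section \ref{sec:half}, with no smoothness assumption on $V_d$
and no upper bound on the growth of $V_0$. For the Dirichlet problem it is
enough that
\begin{equation}
\label{eq:explicit}
\norm{V_d}_\infty\le\frac{\eta^2}{2\abs{E}+4\eta},\qquad
\eta=\dist(E,\sigma(H_0)),
\end{equation}
which is $B/8$ in the middle of the first gap. The bounds of \cite{FGW} on the
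edge current in a cylinder are recovered in section \ref{sec:cyl}. The Corbino
disc and the curved edges of \cite{FGW2} are not considered.

The proof has three steps. First, the commutator is, up to a small error, the
force $\Gamma(\psi)$ that the state $\psi$ exerts on the wall (section
\ref{sec:tools}). Second, to bound this force from below, we test the equation
$(H_e-E)\psi\approx0$ against the bulk function $u=(H_0-E)^{-1}\psi$. The bulk
contributes $\norm{\psi}^2$, and only the wall can compensate for this. The
derivatives fall on $u$, so no regularity estimates for $\psi$ are needed.
Third, the resulting estimate holds for every approximate eigenfunction, not
just on a spectral subspace. It can therefore be applied directly to
$\psi/\cosh(ax)$, and this bounds the spectral measures by a multiple of
Lebesgue measure.

The use of positive commutators for edge states goes back to Macris, Martin and
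Pul\'e \cite{MMP}, who excluded eigenvalues for an edge potential. From
\cite{FGW} we take the form $\Gamma$, the relation between the commutators with
$\Pi$ and with $x$, the idea of playing $\Gamma$ against the gap of $H_0$, and
the cutoff function for the edge potential. In that paper $\psi$ itself is cut
off, or continued across the wall, which in the Dirichlet case calls for bounds
on its third derivatives. Absolute continuity is then obtained from Mourre's
theorem \cite{mourre} and its refinement \cite{sahbani}, with further work
because $\Pi$ is not self-adjoint on the half-plane. De Bi\`evre and Pul\'e
\cite{DBP} gave a simpler treatment of the Dirichlet problem, for merely bounded
disorder. We follow them in using $x$ as conjugate operator and in regarding
$V_d\psi$ as an error term. Their proof rests on the monotonicity, asymptotics
and separation of the band functions of $H_e$, on a comparison of the spectral
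projections of $H$ and $H_e$, and on Mourre's theorem. None of these is used
here. Hislop and Soccorsi \cite{HS} obtained explicit current bounds for several
walls from estimates on the band eigenfunctions. Index arguments \cite{BW,BY}
produce absolutely continuous edge spectrum in much greater generality, but do
not exclude singular spectrum.

Each of our steps adapts a known device. The first is an identity of Rellich
type \cite{rellich}. The second is a weak form of the equation expressing an
eigenfunction through the bulk resolvent and a source at the wall. That equation
underlies the boundary integral method \cite{HoS}, and it is used in \cite{FGW}
to prove decay into the bulk. The third is a local version of the theorem of
Putnam and Kato \cite{putnam,kato}. Passing to a bounded function of the
conjugate operator, and applying a Mourre estimate to weighted vectors, are
ideas found in the work of Gol\'enia and Jecko \cite{GJ} and of G\'erard
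\cite{gerard}.

\section{Methods and tools}
\label{sec:tools}

\subsection{Assumptions and domains}

A prime denotes $\partial_y$. The potential $V_d$ is real, measurable and
bounded, so that $\De(H)=\De(H_e)$. The two walls, each with a space $\Ce$ of
test functions, are as follows.
\begin{itemize}
\item[(S)] \emph{Edge potential.} $H_e=H_0+V_0(y)$ on $L_2(\R^2)$, where
$V_0\in C^1(\R)$ vanishes for $y\le0$ and $\inf_{y\ge b}V_0'(y)>0$ for every
$b>0$. Here $\Ce=C_c^\infty(\R^2)$.
\item[(D)] \emph{Dirichlet boundary condition.} $H_e=p_y^2+P^2$ on the
half-plane $y<0$, with $\psi(x,0)=0$. Here $\Ce$ consists of the restrictions of
those functions in $C_c^\infty(\R^2)$ that vanish at $y=0$.
\end{itemize}
Bounded edge potentials are treated in section \ref{sec:dependence}.

In both cases $\Ce$ is a core for $H$. Indeed, $(\vec p-\vec A)^2+V$ is
essentially self-adjoint on $C_c^\infty(\R^2)$ whenever
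$\vec A\in L_{4,\rm loc}$, $\operatorname{div}\vec A\in L_{2,\rm loc}$ and
$0\le V\in L_{2,\rm loc}$ \cite{LS}. This covers (S). For (D), apply it to
$p_y^2+(p_x-B\abs{y})^2$ and restrict to functions that are odd in $y$.

Throughout, $E\notin\sigma(H_0)$ is fixed, and
\[
\eta=\dist(E,\sigma(H_0)),\qquad \kappa=(\abs{E}+\eta)^{1/2}.
\]
If $T$ is $H_0$ or $H_e$, and $\phi\in\De(T)$, then
$\norm{\phi'}^2+\norm{P\phi}^2\le(\phi,T\phi)
\le\abs{E}\norm{\phi}^2+\norm{\phi}\norm{(T-E)\phi}$. Hence
\begin{equation}
\label{eq:kin}
\norm{\phi}\le s,\quad\norm{(T-E)\phi}\le\eta s
\qquad\Longrightarrow\qquad
\norm{\phi'}\le\kappa s,\quad\norm{P\phi}\le\kappa s .
\end{equation}
In particular, $p_y$ and $P$ are bounded relative to $H$.

\subsection{The guiding center and the force on the wall}

Commutators are understood as quadratic forms,
$(\psi,[H,iA]\psi)=2\re(H\psi,iA\psi)$ for $\psi\in\Ce$. For a smooth real
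function $f=f(x)$, only the term $P^2$ of $H$ contributes:
\begin{equation}
\label{eq:fx}
2\re(H\psi,if\psi)=2\re\bigl(P\psi,(\partial_xf)\psi\bigr).
\end{equation}
Thus the velocity along the edge is $[H,ix]=2P$. The force on the wall is the
non-negative form
\begin{equation}
\Gamma(\psi)=(\psi,V_0'\psi)\quad\text{in case (S)},\qquad
\Gamma(\psi)=\int\abs{\psi'(x,0)}^2\de{x}\quad\text{in case (D)}.
\end{equation}

\begin{lemma}
\label{lem:comm}
For $\psi\in\Ce$,
\begin{align}
-B\,(\psi,[H,ix]\psi)&=\Gamma(\psi)+2\re\bigl(\psi',(H_e-E)\psi\bigr),
\label{eq:commx}\\
-(\psi,[H,i\Pi]\psi)&=\Gamma(\psi)-2\re(\psi',V_d\psi).
\label{eq:commPi}
\end{align}
\end{lemma}

\begin{proof}
Put $V_0=0$ in case (D). Since $P\psi'=(P\psi)'-B\psi$,
\[
2\re\bigl(\psi',(H_e-E)\psi\bigr)
=\iint\Bigl(-\abs{\psi'}^2+\abs{P\psi}^2+(V_0-E)\abs{\psi}^2\Bigr)'\de{x}\de{y}
-(\psi,V_0'\psi)-2B(\psi,P\psi).
\]
The integral vanishes in case (S). In case (D) it equals $-\Gamma(\psi)$,
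because $\psi=P\psi=0$ at $y=0$. This proves \eqref{eq:commx}. To get
\eqref{eq:commPi}, use $i\Pi=\partial_y+iBx$ and $\re(\psi',\psi)=0$.
\end{proof}

By \eqref{eq:commx}, $\Gamma$ is continuous in the graph norm of $H$, and then
so is \eqref{eq:commPi}. All these forms, and the identities between them,
therefore extend from $\Ce$ to $\De(H)$. If $V_d$ has a bounded derivative, the
right side of \eqref{eq:commPi} is $\Gamma(\psi)+(\psi,V_d'\psi)$, the
expression used in \cite{FGW}.

\section{The half-plane}
\label{sec:half}

\subsection{Mourre estimate}

Let $E_\Delta(H)$ be the spectral projection of $H$ for a set $\Delta$. The
following statement contains Theorems 1 and 2 of \cite{FGW}.

\begin{theorem}[Mourre estimate]
\label{thm:mourre}
Assume {\rm(S)} or {\rm(D)}, and $E\notin\sigma(H_0)$. There are positive
constants $\delta,\epsilon,\alpha$ with $\delta+\epsilon\le\eta$, depending only
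on $B$, $E$ and the wall, with the following property. If $\abs{V_d}\le\delta$,
then every $\psi\in\De(H)$ with $\norm{(H-E)\psi}\le\epsilon\norm{\psi}$
satisfies
\begin{equation}
\label{eq:mourre}
-(\psi,[H,i\Pi]\psi)\ge\alpha\norm{\psi}^2
\qquad\text{and}\qquad
-2B(\psi,P\psi)\ge\alpha\norm{\psi}^2 .
\end{equation}
In particular, for $\Delta=(E-\epsilon,E+\epsilon)$,
\[
-E_\Delta(H)\,[H,i\Pi]\,E_\Delta(H)\ge\alpha E_\Delta(H).
\]
In case {\rm(D)} one may take $\delta=\eta^2/(2\abs{E}+4\eta)$.
\end{theorem}

In view of lemma \ref{lem:comm}, what has to be shown is that an approximate
eigenfunction of $H_e$ exerts a force on the wall. This is a statement about the
clean sample only.

\begin{prop}
\label{prop:force}
For every $\eta_1\in(0,\eta)$ there is a constant $K$ such that, for all
$\psi\in\De(H_e)$,
\begin{equation}
\label{eq:force}
\eta_1\norm{\psi}\le\norm{(H_e-E)\psi}+K\,\Gamma(\psi)^{1/2}.
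\end{equation}
In case {\rm(D)} this holds with $\eta_1=\eta$ and $K=\kappa^{1/2}$.
\end{prop}

\begin{proof}[Proof of proposition \ref{prop:force}]
It suffices to consider $\psi\in\Ce$ with $\norm{\psi}=1$. Let
$u=(H_0-E)^{-1}\psi$, where in case (D) we first extend $\psi$ by zero to the
plane. Then $u$ has locally square integrable second derivatives, and by
\eqref{eq:kin},
\begin{equation}
\label{eq:u}
\norm{u}\le\frac1\eta,\qquad\norm{u'}\le\frac\kappa\eta,\qquad
\sup_y\int\abs{u(x,y)}^2\de{x}\le\norm{u}\norm{u'}\le\frac{\kappa}{\eta^2}.
\end{equation}
The last bound follows by integrating $(\abs{u}^2)'$ over the half-planes on
either side of $y$.

In case (D), Green's formula on $y<0$ gives
\[
1=\bigl((H_0-E)u,\psi\bigr)
=\bigl(u,(H_e-E)\psi\bigr)+\int\overline{u(x,0)}\,\psi'(x,0)\de{x}.
\]
By \eqref{eq:u} and the Schwarz inequality,
$\eta\le\norm{(H_e-E)\psi}+\kappa^{1/2}\Gamma(\psi)^{1/2}$.

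In case (S), choose $b>0$ with $V_0(2b)\le\eta-\eta_1$. Let $j(y)$ be smooth,
with $0\le j\le1$, $j=1$ for $y\le b$ and $j=0$ for $y\ge2b$. Then
$(H_e-E)(ju)=\psi+jV_0u-r$, where $r=(1-j)\psi+2j'u'+j''u$. Therefore
\begin{equation}
\label{eq:green}
1=\bigl(ju,(H_e-E)\psi\bigr)-(jV_0u,\psi)+(r,\psi).
\end{equation}
The middle term is at most $(\eta-\eta_1)/\eta$ in modulus. By \eqref{eq:u},
$\norm{r}\le C/\eta$ with $C=\eta+2\kappa\norm{j'}_\infty+\norm{j''}_\infty$.
Moreover, $r$ is supported in $y\ge b$, where $V_0'\ge\beta$ for some $\beta>0$,
so that $\abs{(r,\psi)}\le\norm{r}(\Gamma(\psi)/\beta)^{1/2}$. Multiplying
\eqref{eq:green} by $\eta$ yields \eqref{eq:force} with $K=C\beta^{-1/2}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:mourre}]
Take $\eta_1$ and $K$ from proposition \ref{prop:force}. Choose
$\delta,\epsilon>0$ so small that $\rho=\delta+\epsilon$ satisfies $\rho<\eta_1$
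and
\begin{equation}
\label{eq:alpha}
\alpha:=\frac{(\eta_1-\rho)^2}{K^2}-2\kappa\rho>0 .
\end{equation}
Let $\norm{\psi}=1$ and $\norm{(H-E)\psi}\le\epsilon$. Then
$\norm{(H_e-E)\psi}\le\rho$. Hence $\Gamma(\psi)\ge(\eta_1-\rho)^2/K^2$ by
\eqref{eq:force}, and $\norm{\psi'}\le\kappa$ by \eqref{eq:kin}. The last terms
of \eqref{eq:commx} and \eqref{eq:commPi} are thus at most $2\kappa\rho$ in
modulus, and \eqref{eq:mourre} follows.

In case (D), condition \eqref{eq:alpha} reads
$\eta^2-(2\abs{E}+4\eta)\rho+\rho^2>0$. This holds for
$\rho=\eta^2/(2\abs{E}+4\eta)$, and so also for slightly larger $\rho$.
\end{proof}

\subsection{Absolutely continuous edge spectrum}

\begin{theorem}
\label{thm:ac}
Under the assumptions of theorem \ref{thm:mourre}, and for $\abs{V_d}\le\delta$,
the spectrum of $H$ in $\Delta$ is purely absolutely continuous.
\end{theorem}

The idea is that a state with an energy spread $\abs{I}$ has a current of order
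at most $\abs{I}$ through any window of fixed width in $x$. Since its velocity
is bounded away from zero, its weight in the window is of order at most
$\abs{I}$ as well.

\begin{proof}
Fix $0<\mu<\epsilon$. Choose $a>0$ with $2a\kappa+a^2\le\mu/2$, and set
$g=1/\cosh(ax)$. We show that
\begin{equation}
\label{eq:smooth}
\norm{gE_I(H)}^2\le C\abs{I},\qquad
C=\max\Bigl(\frac1\mu,\frac{B}{a\alpha}\Bigr),
\end{equation}
for every interval $I\subset\Delta_\mu=(E-\epsilon+\mu,E+\epsilon-\mu)$.

Let $\lambda$ be the midpoint of $I$, and let $\psi=E_I(H)\psi$ be normalized,
so that $\norm{(H-\lambda)\psi}\le\abs{I}/2$. Put $\phi=g\psi$. Multiplication
by $g$ preserves $\Ce$ and is continuous in the graph norm of $H$, so
$\phi\in\De(H)$. We use the two identities
\begin{align}
2a(\phi,P\phi)&=2\re\bigl((H-\lambda)\psi,\,i\tanh(ax)\psi\bigr),
\label{eq:id1}\\
(H-E)\phi&=g(H-\lambda)\psi+(\lambda-E)\phi+2ia\tanh(ax)P\phi+a^2\phi .
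\label{eq:id2}
\end{align}
The first is \eqref{eq:fx} for $f=\tanh(ax)$, whose derivative is $ag^2$. The
second is the Leibniz rule for $\psi=\cosh(ax)\phi$. Both hold on $\Ce$, and
hence on $\De(H)$.

Let $s=\norm{(H-E)\phi}/\epsilon$. If $s\le\norm{\phi}$, then theorem
\ref{thm:mourre} applies to $\phi$, and \eqref{eq:id1} gives
\[
\alpha\norm{\phi}^2\le-2B(\phi,P\phi)\le B\abs{I}/a .
\]
If $s>\norm{\phi}$, then $\norm{(H_e-E)\phi}\le(\epsilon+\delta)s\le\eta s$, so
that $\norm{P\phi}\le\kappa s$ by \eqref{eq:kin}. Now \eqref{eq:id2} gives
\[
\epsilon s\le\abs{I}/2+(\epsilon-\mu)s+\mu s/2 ,
\]
that is, $s\le\abs{I}/\mu$. As $\norm{\phi}\le1$, it follows that
$\norm{\phi}^2\le\norm{\phi}\le\abs{I}/\mu$. This proves \eqref{eq:smooth}.

Taking adjoints, $\norm{E_I(H)g\chi}^2\le C\abs{I}\norm{\chi}^2$ for every
$\chi\in L_2$. The spectral measure of $g\chi$ is therefore absolutely
continuous on $\Delta_\mu$. The vectors $g\chi$ are dense, so $E_Z(H)=0$ for
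every Borel set $Z\subset\Delta_\mu$ of Lebesgue measure zero. Finally, let
$\mu\to0$.
\end{proof}

\subsection{Dependence on the disorder and edge potentials}
\label{sec:dependence}

The proof is now complete. We add the two variants of the result that are
discussed in \cite{FGW}, and a remark on steep walls.

\paragraph{Larger, slowly varying disorder.}
Any $\delta<\eta$ is allowed if $V_d'$ is small. Choose
$\delta<\rho<\eta_1<\eta$, let $\gamma=(\eta_1-\rho)^2/K^2$, and assume
$\abs{V_d'}\le\delta'<\gamma$. If $\norm{\psi}=1$ and
$\norm{(H-E)\psi}\le\epsilon\le\rho-\delta$, then $\Gamma(\psi)\ge\gamma$ as
before, and \eqref{eq:commPi} is at least $\gamma-\delta'$. The expression
\eqref{eq:commx} differs from \eqref{eq:commPi} by $2\re(\psi',(H-E)\psi)$,
which is at most $2\kappa\epsilon$ in modulus. For small $\epsilon$, both
theorems thus hold with $\alpha=\gamma-\delta'-2\kappa\epsilon$.

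\paragraph{Bounded edge potentials.}
Let $V_0\in C^1(\R)$ be non-decreasing and vanish for $y\le0$. Fix $E_0>E$, and
redefine $\eta=\min(\dist(E,\sigma(H_0)),E_0-E)$. Assume only that $V_0'>0$ on
some interval $[b,c]$ with $V_0(b)<\eta$ and $V_0(c)>E_0$. Then \eqref{eq:force}
holds for every $\eta_1<\eta-V_0(b)$, and both theorems follow as before.

To see this, one treats the far side of the wall as a second bulk. Choose
$b<b_1<c_1<c$ with $V_0(b_1)\le\eta-\eta_1$ and $V_0(c_1)\ge E_0$. Let $j_1$
decrease smoothly from $1$ to $0$ on $[b,b_1]$, and let $j_2$ increase from $0$
to $1$ on $[c_1,c]$. Split a normalized $\psi\in\Ce$ into its parts $\psi_1$ in
$y<c_1$ and $\psi_2$ in $y>c_1$, and put
\[
u_1=(H_0-E)^{-1}\psi_1,\qquad
u_2=\bigl(H_0+\max(V_0,E_0)-E\bigr)^{-1}\psi_2 .
\]
As in \eqref{eq:u}, $\norm{u_k}\le\norm{\psi_k}/\eta$ and
$\norm{u_k'}\le\kappa/\eta$. The function $w=j_1u_1+j_2u_2$ has
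$\norm{w}\le1/\eta$, because its two terms have disjoint supports. It satisfies
\[
(H_e-E)w=\psi+j_1V_0u_1-r,\qquad
r=(1-j_1-j_2)\psi+\sum_{k=1,2}(2j_k'u_k'+j_k''u_k).
\]
Since $r$ is supported in $b\le y\le c$, the argument following
\eqref{eq:green} applies with $w$ in place of $ju$.

\paragraph{Steep edge potentials.}
The admissible disorder in \cite{FGW} tends to zero as the wall is made steeper.
Current bounds that are uniform in the height of a step potential were obtained
in \cite{HS}. Uniform bounds can also be read off from \eqref{eq:green}. Let
$V_0$ satisfy (S) and $\int_0^1(V_0^2/V_0')\de{y}<\infty$, and consider the walls
\[
V_\ell(y)=\ell^{-2}V_0(y/\ell),\qquad0<\ell\le1 .
\]
These include all positive multiples, by a factor at least $1$, of
$\max(y,0)^p$ with $p>1$. Use a cutoff $j(y)=J(y/\ell)$, where $J$ is a fixed
cutoff with $b=1$, and move the term $j''u$ from $r$ into the middle term of
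\eqref{eq:green}. That term becomes $-(Fu,\psi)$ with $F=jV_\ell-j''$, and the
last bound in \eqref{eq:u} gives
\[
\abs{(Fu,\psi)}^2
\le\Gamma(\psi)\,\frac{\kappa}{\eta^2}\int_0^{2\ell}\frac{F^2}{V_\ell'}\de{y}
=\Gamma(\psi)\,\frac{\kappa}{\eta^2}\int_0^{2}\frac{(JV_0-J'')^2}{V_0'}\de{y}.
\]
The rest of $r$ has norm $O(\ell^{-1})$, while $\beta^{-1/2}=O(\ell^{3/2})$.
Hence \eqref{eq:force} holds with $\eta_1=\eta$ and with $K$ independent of
$\ell$. The constants $\delta$, $\epsilon$ and $\alpha$ are then independent of
$\ell$, too.

\section{Edge currents in cylindrical samples}
\label{sec:cyl}

Let $x$ now be periodic with period $2\pi R$, and let a flux $\Phi$ pass through
the cylinder, so that $P=p_x+By-\Phi/2\pi R$. Separating the angular momentum
shows that $\sigma(H_0)$ is unchanged and that $\Ce$, taken periodic in $x$, is
again a core. The proofs of \eqref{eq:force}, of \eqref{eq:commx} with
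$-2B(\psi,P\psi)$ on its left side, and of the second inequality in
\eqref{eq:mourre} do not use the operator $x$. They remain valid with the same
constants.

A normalized eigenstate $\psi$ of $H$ carries the current
$I_\varphi=(\psi,P\psi)/\pi R$ around the cylinder. If $\abs{V_d}\le\delta$ and
the eigenvalue lies in $\Delta$, then \eqref{eq:mourre} and \eqref{eq:kin} give
\begin{equation}
\frac{\alpha}{2\pi BR}\le-I_\varphi\le\frac{\kappa}{\pi R},
\end{equation}
with $\delta$, $\Delta$, $\alpha$ and $\kappa$ independent of $R$ and $\Phi$.
This is the two-sided bound on the chiral current that enters the Laughlin
argument in \cite{FGW}.

\end{document}
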